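# A SHORT PROOF OF THE CONVERGENCE RATES OF DIFFERENCE-BASED VARIANCE FUNCTION ESTIMATORS

Claude

*Autonomous unpublished manuscript*

Brown and Levine (2007) estimate the variance function in fixed-design regression by local polynomial smoothing of squared differences. We give a short, self-contained proof of their main theorem, covering the upper bound on the integrated risk, the matching lower bound and the order of the optimal bandwidth. The only estimate needed for the smoother is a bound on the sum of its squared weights, which follows from the pigeonhole principle applied to the roots of a polynomial. The same proof gives the pointwise theorem under a local design condition, without which that theorem is false.

**1. Introduction.** Suppose that we observe

$$y_i=g(x_i)+\sqrt{V(x_i)}\,\epsilon_i,\qquad i=1,\dots,n. \tag{1}$$

The errors are i.i.d. with $E\epsilon_i=0$, $E\epsilon_i^2=1$ and $E\epsilon_i^4=\mu_4<\infty$. The design $0=x_0\le x_1\le\dots\le x_{n+1}=1$ is fixed and satisfies

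$$x_{i+1}-x_i\le A/n,\qquad i=0,\dots,n. \tag{2}$$

Both $g$ and $V$ are unknown, and the target is $V$.

Differencing neighboring observations nearly removes $g$. For constant variance this idea goes back to von Neumann [16] and Rice [13], and Hall, Kay and Titterington [7] studied general difference sequences. Müller and Stadtmüller [11, 12] treated nonconstant variance by smoothing. Brown and Levine [3] considered local polynomial smoothing of squared differences. Their main result, Theorem 2.7 of [3], states that the integrated risk has order $n^{-2\gamma/(2\gamma+1)}$, uniformly, when $V$ has smoothness $\gamma$ and $g$ has smoothness $\beta>\gamma/(4\gamma+2)$. It also states that the optimal bandwidth has order $n^{-1/(2\gamma+1)}$. Rougher means are treated by Wang, Brown, Cai and Levine [17], and random designs by Shen, Gao, Witten and Han [14].

The proof of the upper bound in [3] starts from a uniform bound on the individual smoothing weights, stated without proof, and refers to [17] for the bias. The lower bound is argued only for the maximal risk under normal errors. The standard way to supply the facts about the weights is that of Tsybakov [15], Section 1.6. One inverts the local moment matrix, controls its smallest eigenvalue through a Riemann sum limit, and bounds the maximum and the sum of the absolute weights, using an upper bound on the design density. The proof in [17] avoids the matrix, but concerns a different estimator, built from first differences and boundary kernels on an equispaced design.

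The proof below needs no moment matrix, limiting kernel, boundary analysis or bound on individual weights. It rests on one observation: among $p+1$ disjoint intervals, one stays clear of the roots of a given polynomial of degree $p$. This bounds the sum of the squared weights. That sum in turn controls the variance and the bias, from above and from below.

The ingredients have precedents. Weighted inner products are a usual tool for local polynomial fits; see, for example, Gaïffas [6]. Error bounds obtained from polynomial reproduction and the Cauchy–Schwarz inequality are standard for moving least squares; see Levin [8], Wendland [18] and Lipman [9]. Our root argument is an elementary instance of the inequalities of Cartan and Remez type [2]. The test functions with random signs are Assouad's [1]. That small variance forces large bias is the theme of Low [10] and of Derumigny and Schmidt-Hieber [5]. What we contribute is the shorter route through the theorem, and no result from these works is assumed.

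Section 2 states the results and explains the conventions needed to make the statements of [3] correct. Section 3 proves that the rate is minimax. The Appendix proves the main theorems. We do not revisit the asymptotic normality result of [3].

**2. The estimators and their risk.** Fix $d_0,\dots,d_r$ with $\sum d_j=0$ and $\sum d_j^2=1$. Let $\mathcal P$ be the space of real polynomials of degree at most $p$. Let $K$ be a Borel function with $0\le K\le M$ that vanishes outside $[-1,1]$.

DEFINITION 2.1. For $1\le i\le n-r$, put $\Delta_i=\sum_{j=0}^r d_jy_{i+j}$ and $t_i=x_{i+[r/2]}$, where $[\,\cdot\,]$ is the integer part. The estimator is $\hat V_h(x)=\hat P(x)$, where $\hat P\in\mathcal P$ minimizes

$$\sum_i K_i\{\Delta_i^2-P(t_i)\}^2,\qquad K_i=K\Big(\frac{x-t_i}{h}\Big). \tag{3}$$

Up to indexing, this is the estimator of [3]. We assume that the kernel is nondegenerate: for some $\kappa>0$,

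$$\text{each of }[-1,0]\text{ and }[0,1]\text{ contains an interval of length }\kappa\text{ on which }K\ge\kappa. \tag{4}$$

Every almost everywhere continuous kernel with positive mass on both sides of the origin satisfies (4).

DEFINITION 2.2. Let $\ell=\lfloor\gamma\rfloor$ be the greatest integer strictly below $\gamma$. The class $\mathcal C_\gamma$ consists of the functions $f$ on $[0,1]$ with

$$|f^{(\ell)}(x)-f^{(\ell)}(y)|\le C_1|x-y|^{\gamma-\ell},\qquad |f^{(j)}|\le C_2\quad(0\le j<\ell).$$

Variance functions are always understood to satisfy $0\le V\le C_2$. For fixed $0<\delta<C_2$, we write $V\in\mathcal C_\gamma^+$ if in addition $V\ge\delta$.

Every $f\in\mathcal C_\gamma$ satisfies

$$|f(x)-f(y)|\le(C_1+2C_2)|x-y|^{\min(\gamma,1)}. \tag{5}$$

This is immediate unless $1<\gamma\le2$. In that case the mean value theorem gives a point where $|f'|\le2C_2$, so $|f'|\le C_1+2C_2$ everywhere.

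DEFINITION 2.3. Put $R(x)=E\{\hat V_h(x)-V(x)\}^2$ and $R_\nu=\int R\,d\nu$. Here $\nu$ is either Lebesgue measure on $[0,1]$ (global risk) or the unit mass at a point $x_*\in[0,1]$ (pointwise risk). A bandwidth is *admissible* if (3) has a unique minimizer for $\nu$-almost every $x$. The *maximal risk* is the supremum of $R_\nu$ over $g\in\mathcal C_\beta$ and $V\in\mathcal C_\gamma$.

Let $N_u(x)$ count the indices $1\le i\le n$ with $|x_i-x|\le u$. The two risks are handled together through the inequality

$$\int N_u\,d\nu\le Dnu\qquad\text{for all }u\ge1/n. \tag{6}$$

For Lebesgue measure, (6) holds for every design with $D=2$, since each point contributes at most $2u$. For a point mass, it says that the design does not pile up at $x_*$.

Below, $c$, $C$ and the constants in $O(\cdot)$ are positive and may change from line to line. They depend only on the fixed parameters above, and never on $n$, $h$, $x$, $g$ or $V$.

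THEOREM 2.4. *Let $\nu$ be Lebesgue measure. Let $\gamma>0$, $\beta\ge\gamma/(4\gamma+2)$ and $p\ge\lfloor\gamma\rfloor$. There is a constant $C_0$ such that every $h\in[C_0/n,1/2]$ is admissible and*

$$R_\nu\le C\{h^{2\gamma}+(nh)^{-1}\}\qquad\text{for all }g\in\mathcal C_\beta,\ V\in\mathcal C_\gamma, \tag{7}$$

$$R_\nu\ge c\,(nh)^{-1}\qquad\text{for all }g\in\mathcal C_\beta,\ V\in\mathcal C_\gamma^+, \tag{8}$$

$$R_\nu\ge c\,h^{2\gamma}\qquad\text{for }g=0\text{ and some }V\in\mathcal C_\gamma^+. \tag{9}$$

*Moreover, the following hold.*

(a) *Given $0<\underline a\le\overline a<\infty$, there are $\underline B,\overline B>0$ such that, for large $n$ and all $h$ with $\underline a\le n^{1/(2\gamma+1)}h\le\overline a$,*

$$\underline B\,n^{-2\gamma/(2\gamma+1)}\le R_\nu\le\overline B\,n^{-2\gamma/(2\gamma+1)}. \tag{10}$$

*The upper bound is uniform over $\mathcal C_\beta\times\mathcal C_\gamma$, and the lower bound over $\mathcal C_\beta\times\mathcal C_\gamma^+$.*

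(b) *If $h_n$ minimizes the maximal risk over admissible $h\le1/2$, even only up to a constant factor, then $h_n\asymp n^{-1/(2\gamma+1)}$. If $K$ is bounded away from zero near the origin, the same holds for minimization over all admissible $h>0$.*

THEOREM 2.5. *Let $\nu$ be the unit mass at $x_*$, and assume* (6). *Then all conclusions of Theorem* 2.4 *hold.*

These are Theorems 2.7 and 2.8 of [3]. They also cover the endpoint cases $\beta=\gamma/(4\gamma+2)$ and $p=\lfloor\gamma\rfloor$.

REMARK 2.6. Three conventions above are not spelled out in [3], and the statement fails if any of them is simply dropped.

- The risk is zero when $g=V=0$, so the lower bound in (10) cannot hold for every $V\in\mathcal C_\gamma$. We prove it for every $V\in\mathcal C_\gamma^+$, and hence for the maximal risk.
- For $\gamma\le1$, the class defined in [3] contains all constants, and the maximal risk is then infinite. The bound $V\le C_2$ is used in the proof given there.
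- Some condition like (4) is needed for the estimator to exist. For example, if $K$ vanishes on $[-1,0]$, then all $K_i$ vanish for $x<t_1$.

REMARK 2.7. The pointwise theorem is stated in [3] under (2) alone. In that generality both inequalities in (10) can fail, as two examples at the end of the Appendix show. Condition (6) holds at every point if the spacings are bounded below by a multiple of $1/n$. The global theorem needs no design condition beyond (2).

**3. Asymptotic minimaxity.** We first construct test functions, which are used again for (9). Fix a smooth $\psi$ supported in $(-1/2,1/2)$, with $0\le\psi\le1$ and $\psi(0)=1$. For an integer $1\le m\le n$, partition the line into cells of length $1/m$ centered at the points $x_*+k/m$. In the global case $x_*$ is arbitrary. Using the cells that meet $[0,1]$ and signs $\theta_k=\pm1$, set

$$V_\theta=v+\alpha\sum_k\theta_k\psi_k,\qquad \psi_k(x)=\psi(m(x-x_*)-k), \tag{11}$$

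where $v=(\delta+C_2)/2$ and $\alpha=c_0m^{-\gamma}$.

The $j$th derivative of $V_\theta-v$ is $O(c_0m^{j-\gamma})$. The increments of the $\ell$th derivative are therefore

$$O\big(c_0m^{\ell-\gamma}\min\{1,m|x-y|\}\big)=O(c_0|x-y|^{\gamma-\ell}).$$

Thus every $V_\theta$ lies in $\mathcal C_\gamma^+$ once the constant $c_0$ is small. If $k(x)$ indexes the cell containing $x$, then

$$\sum_i\psi_{k(x)}(x_i)^2\le N_{1/m}(x),\qquad \lambda:=\int\psi_{k(x)}(x)^2\,\nu(dx)>0. \tag{12}$$

The number $\lambda$ does not depend on $m$: it is $\int\psi^2$ in the global case and $1$ in the pointwise case.

THEOREM 3.1. *Assume normal errors and* (6). *Every estimator $\tilde V$ has $\nu$-risk at least $cn^{-2\gamma/(2\gamma+1)}$ for $g=0$ and some $V\in\mathcal C_\gamma^+$.*

This gives Theorem 4.1 of [3] and, under (6), Theorem 4.2.

PROOF. We follow Assouad's method. Take $m=\lceil n^{1/(2\gamma+1)}\rceil$, fix $x$, and write $k=k(x)$. Let $\theta$ and $\theta'$ differ only in coordinate $k$. Let $q,q'$ be the corresponding densities of the data, and let $R_\theta(x),R_{\theta'}(x)$ be the risks of $\tilde V(x)$.

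The squared Hellinger affinity of $N(0,v+s)$ and $N(0,v-s)$ is $(1-s^2/v^2)^{1/2}\ge1-s^2/v^2$. By independence and (12), $\rho=\int\sqrt{qq'}$ satisfies $\rho^2\ge1-\alpha^2N_{1/m}(x)/v^2$. The triangle and Cauchy–Schwarz inequalities give

$$2\alpha\psi_k(x)\rho\le\int\big(|\tilde V(x)-V_\theta(x)|+|\tilde V(x)-V_{\theta'}(x)|\big)\sqrt{qq'}\le\sqrt{R_\theta(x)}+\sqrt{R_{\theta'}(x)}.$$

So the average of $R_\theta(x)$ over $\theta$ is at least $\alpha^2\{\psi_k(x)^2-\alpha^2N_{1/m}(x)/v^2\}$. Integrate, using (6) and $\alpha^2n/m\le c_0^2$. The average $\nu$-risk is at least $\alpha^2(\lambda-Dc_0^2/v^2)$, which exceeds $\lambda\alpha^2/2$ for small $c_0$. □

## APPENDIX

LEMMA A.1. *If* (3) *has a unique minimizer, there are nonrandom weights $w_i=w_i(x)$, vanishing when $|t_i-x|>h$, such that*

$$\hat V_h(x)=\sum_iw_i\Delta_i^2,\qquad \sum_iw_iP(t_i)=P(x)\quad(P\in\mathcal P). \tag{13}$$

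*If $C_0/n\le h\le1/2$, then for every $x\in[0,1]$ the minimizer is unique and*

$$S(x):=\sum_iw_i^2\le\frac{C}{nh}. \tag{14}$$

PROOF. Uniqueness means that $\langle P,Q\rangle=\sum K_iP(t_i)Q(t_i)$ is an inner product on $\mathcal P$. Choose $Q\in\mathcal P$ with $\langle P,Q\rangle=P(x)$ for all $P\in\mathcal P$, and put $w_i=K_iQ(t_i)$. The second identity in (13) is the definition of $Q$. The first holds because the least squares residuals are orthogonal to $Q$.

Now let $C_0/n\le h\le1/2$. One of $[x-h,x]$ and $[x,x+h]$ lies in $[0,1]$. By (4), it contains an interval $J$ of length $\kappa h$ on which $K((x-t)/h)\ge\kappa$.

Given a nonzero $P\in\mathcal P$, cut $J$ into $p+1$ equal open intervals. One of them contains the real part of no complex root of $P$. Its middle third $I$ has length $\eta h$, where $\eta=\kappa/(3p+3)$. For $t\in I$ and any root $z$ we have $|t-z|\ge\eta h$, and so

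$$|x-z|\le|t-z|+h\le(1+1/\eta)|t-z|.$$

Multiplying over the roots gives $|P(x)|\le(1+1/\eta)^p|P(t)|$. By (2), $I$ contains at least $\eta nh/A-r-1$ of the $t_i$. This is at least $cnh$ if $C_0$ is large. Summing over these points yields

$$\langle P,P\rangle>0,\qquad P(x)^2\le\frac{C}{nh}\langle P,P\rangle. \tag{15}$$

The first inequality gives uniqueness. Since $Q(x)=\langle Q,Q\rangle$, the second gives $\langle Q,Q\rangle\le C/(nh)$. Finally, $S(x)\le M\langle Q,Q\rangle$. □

PROOFS OF THEOREMS 2.4 AND 2.5. In both settings (6) holds. Put $\tau=n^{-\gamma/(2\gamma+1)}$, and note that $\tau^2\le\max\{h^{2\gamma},(nh)^{-1}\}$ for every $h$.

*Proof of* (7). By (2), (5) and the two conditions on the $d_j$,

$$E\Delta_i=O(n^{-\min(\beta,1)}),\qquad \operatorname{Var}\Delta_i=V(t_i)+O(n^{-\min(\gamma,1)}).$$

The assumption on $\beta$ then gives $E\Delta_i^2=V(t_i)+O(\tau)$. Let $T\in\mathcal P$ be the Taylor polynomial of $V$ at $x$ of degree $\lfloor\gamma\rfloor$. By (13), the bias is $\sum w_ie_i$, where

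$$e_i=E\Delta_i^2-T(t_i)=O(h^\gamma+\tau)\qquad\text{for }|t_i-x|\le h.$$

Minkowski's inequality gives $E\Delta_i^4\le C$. The sum $\sum w_i\Delta_i^2$ splits, according to $i$ modulo $r+1$, into $r+1$ sums of independent terms. Its variance is therefore at most $CS(x)$. Applying the Cauchy–Schwarz inequality to the bias, and then (14), we obtain

$$R(x)\le S(x)\Big\{C+\sum_{|t_i-x|\le h}e_i^2\Big\}\le\frac{C}{nh}\{1+N_h(x)(h^{2\gamma}+\tau^2)\}. \tag{16}$$

Integrating and using (6) proves (7).

*Proof of* (8). Let $s<s'$ be the first and last indices with $d_j\ne0$. The variables $Z_i=\epsilon_{i+s}\epsilon_{i+s'}$ are orthonormal. Each is orthogonal to every other monomial of degree at most two in the errors. Moreover, the monomial $Z_i$ can occur in the expansion of $\Delta_{i'}^2$ only when $i'=i$. Hence

$$E[\{\hat V_h(x)-V(x)\}Z_i]=2d_sd_{s'}w_i\sqrt{V(x_{i+s})V(x_{i+s'})}.$$

For $V\ge\delta$, Bessel's inequality gives $R(x)\ge cS(x)$. The weights sum to one and at most $N_h(x)$ of them are nonzero, so $S(x)\ge1/N_h(x)$. By Jensen's inequality and (6),

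$$R_\nu\ge c/\max(nh,1). \tag{17}$$

This proves (8). Since (14) was not used, (17) holds for every admissible $h$.

*Proof of* (9). Take $g=0$ and $V=V_\theta$ from (11). Then $E\hat V_h=LV_\theta$, where

$$Lf(x)=\sum_jd_j^2\sum_iw_i(x)f(x_{i+j}).$$

Since $L1=1$, the bias is $\alpha\sum_k\theta_k(L\psi_k-\psi_k)(x)$. Average its square over the signs. The cross terms vanish, and we keep only the term $k=k(x)$. By the Cauchy–Schwarz inequality and (12), $L\psi_k(x)^2\le S(x)N_{1/m}(x)$. So the average of $R(x)$ is at least

$$\alpha^2\{\psi_k(x)-L\psi_k(x)\}^2\ge\alpha^2\{\tfrac12\psi_k(x)^2-S(x)N_{1/m}(x)\}.$$

By (6) and (14), the average of $R_\nu$ is at least $\alpha^2\{\lambda/2-C/(mh)\}$. Choose $m=\lceil4C/(\lambda h)\rceil$, which is at most $n$ after enlarging $C_0$. Then some $\theta$ has $R_\nu\ge\lambda\alpha^2/4\ge ch^{2\gamma}$.

*Proof of* (a) *and* (b). Part (a) follows from (7) and (8). It shows that the bandwidth $h_n$ in (b) has maximal risk $O(\tau^2)$. Then (17) forces $h_n\ge cn^{-1/(2\gamma+1)}$ for large $n$, and (9) forces $h_n\le Cn^{-1/(2\gamma+1)}$.

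Finally, suppose that $K$ is bounded away from zero near the origin and that $h>1/2$. The proof of Lemma A.1 applies with an interval $J$ of fixed length adjacent to $x$, and gives $S(x)\le C/n$. The proof of (9), with a fixed $m$, then bounds the maximal risk below by a positive constant. Such bandwidths are not optimal for large $n$. □

EXAMPLES FOR REMARK 2.7. These are not needed for the proofs. Take $\gamma=1/2$, $p=r=1$, the uniform kernel, $x_*=1/2$ and $h=n^{-1/2}$, so that (10) would give risk of order $n^{-1/2}$. Place half of the design on a regular grid. This ensures (2), and puts $O(nh)$ grid points in the window $|t-x_*|\le h$.

(i) Place the other half at $x_*$. Then $\langle P,P\rangle\ge cnP(x_*)^2$, so $S(x_*)\le C/n$ as in Lemma A.1. All but $O(nh)$ of the $e_i$ in (16) vanish. Hence $R(x_*)\le Cn^{-1}(1+nh^2)=O(n^{-1})$, uniformly in $g$ and $V$. The lower bound in (10) fails, and so does the pointwise minimax bound.

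(ii) Split the other half equally between $\xi=x_*+h/2$ and $\xi+h^{3/2}$. This exploits the instability of least squares at clustered points described by Lipman [9]. Let $g=0$ and $V(t)=v+c_0\sqrt{(t-\xi)_+}$, and put $b_i=E\Delta_i^2$. Then $E\hat V_h(x_*)$ is the value at $x_*$ of the least squares line through the points $(t_i,b_i)$ in the window. Its slope is

$$\frac{\sum_{i<i'}(t_{i'}-t_i)(b_{i'}-b_i)}{\sum_{i<i'}(t_{i'}-t_i)^2}\ge\frac{cn^2h^{9/4}}{Cn^2h^3}.$$

Here every term in the numerator is nonnegative, and we kept the pairs joining the two clusters. The line passes through the centroid, whose abscissa is at least $x_*+h/4$ for large $n$ and whose ordinate is $v+O(h^{1/2})$. Since $V(x_*)=v$, the absolute bias is at least $ch^{1/4}$. Thus $R(x_*)\ge cn^{-1/4}$, and the upper bound in (10) fails.
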